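\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Ell}{Ell}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Sbar}{\overline{S}}

\title[Very general punctures]{Arithmetic hyperbolicity: very general punctures and the Lang--Vojta conjecture}
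\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove $2n+1$ very general linear sections of codimension two from an arbitrary complex projective variety of dimension $n$. We prove that, over every finitely generated ring, the complement has only finitely many integral points outside the Zariski closure of the rational and elliptic curves. It follows that a projective variety has a pseudo-arithmetically hyperbolic projective birational model if and only if these curves are not dense. This disproves the strong Lang--Vojta conjecture in its formulation with integral points. It also shows that, for projective varieties, arithmetic hyperbolicity over $\Qbar$ persists over $\CC$ up to a subset of codimension two.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $X$ be a complex projective variety containing no rational curve and no elliptic curve. We show that there is a closed subset $Z\subset X$ of codimension two such that $X\setminus Z$ has only finitely many integral points over each finitely generated subring of $\CC$. More generally, for every projective variety, we determine the exceptional locus for integral points on such a complement (Theorem \ref{thm:main}).

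For hyperbolic varieties this is the finiteness predicted by Lang, up to a subset of codimension two. However, our theorem makes no assumption on the Kodaira dimension, and applies equally to a simple abelian variety. It therefore gives more finiteness than the conjectures allow, and yields smooth projective counterexamples to the strong Lang--Vojta conjecture as formulated in \cite{JBook}; see Corollary \ref{cor:counter}.

Our starting point was the Persistence Conjecture of Javanpeykar \cite{JAut}. We do not settle it, but we prove it for all projective varieties up to a subset of codimension two, in the sense of Corollary \ref{cor:pers}.

\subsection{The Lang--Vojta conjecture}
Let $L$ be an algebraically closed field of characteristic zero, let $V$ be a variety over $L$, and let $\Delta\subset V$ be closed. A \emph{model} of $V$ over a subring $R\subset L$ is a separated $R$-scheme $\mathcal V$ of finite type with an isomorphism $\mathcal V_L\cong V$. We regard $\mathcal V(R)$ as a subset of $V(L)$. As in \cite{JBook}, we call $V$ \emph{arithmetically hyperbolic modulo $\Delta$} if $\mathcal V(R)\setminus \Delta$ is finite for every $\ZZ$-finitely generated subring $R\subset L$ and every model $\mathcal V$ over $R$. We call $V$ \emph{arithmetically hyperbolic} if this holds with $\Delta=\emptyset$, and \emph{pseudo-arithmetically hyperbolic} if it holds for some $\Delta\neq V$.

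A projective variety is \emph{pseudo-Mordellic} if it has a dense open subset with only finitely many points over each finitely generated field of definition. The following statement is part of \cite[Conjecture~12.1]{JBook}, and has its origin in \cite{Lang}.

\begin{conjecture}[Strong Lang--Vojta]\label{conj:lv}
For a projective variety $X$ over $L$, the following properties are equivalent.
\begin{enumerate}
\item $X$ is of general type.
\item $X$ is pseudo-Mordellic.
\item $X$ is pseudo-arithmetically hyperbolic.
\end{enumerate}
\end{conjecture}

Clearly (2) implies (3). Proofs of the Bombieri--Lang conjecture, whose strong form is the implication $(1)\Rightarrow(2)$, have very recently been announced by Alp\"oge with a collaborator and by OpenAI; see the introduction of \cite{GHX}. We do not use these results. They concern varieties of general type, whereas ours apply to all projective varieties. The only Diophantine finiteness theorem in the proof of our main result is Faltings's theorem for curves.

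\subsection{Punctures}
For a projective variety $X$, let $\Ell(X)$ be the Zariski closure of the union of the curves of geometric genus at most one in $X$.

Let $k\subset L$ be algebraically closed fields of characteristic zero, and let $X\subset \PP^N_k$ be a projective variety of dimension $n\geq 2$. Choose a tuple $(H_1,H_1',\ldots,H_{2n+1},H_{2n+1}')$ of hyperplanes in $\PP^N_L$ which is generic over $k$, and put
\begin{equation}\label{eq:Z}
Z_j:=X_L\cap H_j\cap H_j',\qquad Z:=Z_1\cup\cdots\cup Z_{2n+1}.
\end{equation}
Then $Z$ has codimension two in $X_L$. Every complex projective variety is defined over a countable field $k$, so this setting includes that of an arbitrary complex projective variety and very general hyperplanes.

\begin{theorem}\label{thm:main}
The variety $X_L\setminus Z$ is arithmetically hyperbolic modulo a closed subset $\Delta$ if and only if $\Delta$ contains $\Ell(X_L)\setminus Z$. In particular, $X_L\setminus Z$ is arithmetically hyperbolic if and only if every curve in $X$ has geometric genus at least two.
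\end{theorem}

If $X$ is a smooth surface, then one may instead take for $Z$ a generic set of five points; see Remark \ref{rem:five}.

Finiteness and degeneracy of integral points are classically obtained by removing divisors, as in \cite{FaltingsAV, VojtaSemi}. See also \cite{Phung} for divisors on abelian varieties over function fields. The effect of removing a subset of codimension two is the subject of the puncturing problem of Hassett and Tschinkel \cite{HT}, which asks whether potential density of integral points survives. Its relation to persistence, for simple abelian varieties, is discussed in \cite{vBJK}. Theorem \ref{thm:main} shows that the analogue of this problem over finitely generated rings has a negative answer. It says nothing about the original problem over number fields.

\subsection{Blow-ups}
One can also blow up the $Z_j$ instead of removing them. Let $\pi:X'\to X_L$ be the blow-up of the product of the ideal sheaves of $Z_1,\ldots,Z_{2n+1}$.

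\begin{theorem}\label{thm:blowup}
The projective variety $X'$ is arithmetically hyperbolic modulo $\pi^{-1}(Z\cup \Ell(X_L))$. If $X$ is smooth, then so is $X'$.
\end{theorem}

This gives the birational classification of pseudo-arithmetically hyperbolic projective varieties over $\CC$.

\begin{corollary}\label{cor:bir}
A complex projective variety $X$ of dimension at least two is birational to a pseudo-arithmetically hyperbolic projective variety if and only if $\Ell(X)\neq X$. In that case the birational model can be chosen smooth.
\end{corollary}

This classification differs from the one predicted by Conjecture \ref{conj:lv}.

\begin{corollary}\label{cor:counter}
Every simple complex abelian variety of dimension at least two is birational to a pseudo-arithmetically hyperbolic smooth projective variety. Hence the implications $(3)\Rightarrow(1)$ and $(3)\Rightarrow(2)$ of Conjecture \ref{conj:lv} are false in every dimension at least two, and pseudo-arithmetic hyperbolicity is not a birational invariant of smooth projective varieties.
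\end{corollary}

For a very general abelian variety, a different argument shows that one point is enough.

\begin{theorem}\label{thm:one}
Let $A$ be a principally polarized complex abelian variety of dimension $g\geq 2$ whose moduli point is generic over $\Qbar$. Then $A\setminus\{0\}$ is arithmetically hyperbolic, and the blow-up of $A$ at $0$ is arithmetically hyperbolic modulo its exceptional divisor.
\end{theorem}

These examples do not contradict the equivalence of (1) and (2), nor the conjecture that an arithmetically hyperbolic \emph{proper} variety is of general type. They exist because an integral point over a ring of large dimension satisfies conditions in codimension two. Vojta \cite{VojtaExc} proposed to disregard such conditions when defining integral points. Our results show that this changes the notion of hyperbolicity, and that some such change is needed to characterize varieties of general type.

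\subsection{Persistence}
The Persistence Conjecture \cite[Conjecture~1.5]{JAut} predicts that, if $X$ is arithmetically hyperbolic over $k$, then $X_L$ is arithmetically hyperbolic over $L$. It is proved in \cite{JAut} under a hypothesis called mild boundedness. This hypothesis is verified there for Brody hyperbolic projective varieties, and in \cite{vBJK} for varieties which are quasi-finite over a semi-abelian variety. Away from $Z$, no such hypothesis is needed.

\begin{corollary}\label{cor:pers}
In the setting of \eqref{eq:Z}, suppose that $X$ is arithmetically hyperbolic over $k$. Then $X_L\setminus Z$ is arithmetically hyperbolic over $L$, and remains so over every algebraically closed extension of $L$.
\end{corollary}

\subsection{The method}
An integral point of $X_L\setminus Z$ gives a morphism $P:S\to X$ from a fixed $k$-variety $S$ which parametrizes the hyperplanes, and $P$ avoids the moving subsets $Z_j$. We prove that, apart from those landing in the closure of the rational curves, all such $P$ lie on a single, possibly reducible, curve over $k(S)$ (Theorem \ref{thm:curve}).

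Two points together have transcendence degree at most $2n$ over $k$, so they are independent of some $Z_j$. On a compactification of $S$ the map $P$ must meet this $Z_j$, and it can only do so along the boundary. Unless a whole boundary component is degenerate for $P$, this produces a contracted divisor in that component. By bend-and-break and the Hodge index theorem, only finitely many divisors can be contracted, however large the degree of $P$ is. The points thus fall into finitely many types, and one point of a given type confines all the others to a curve.

Exploiting the generic coefficients of a variety is a familiar idea in algebraic hyperbolicity \cite{Clemens}, and the rigidity of contracted divisors is a form of the standard negativity lemma. The phenomenon itself is reminiscent of the unavoidable discrete subsets of $\CC^n$ of Rosay and Rudin \cite{RR}.

\begin{con}
The fields $k\subset L$ are algebraically closed of characteristic zero. Varieties, and in particular curves, are integral, separated and of finite type. An $L$-point of a $k$-variety is \emph{generic over $k$} if it lies over the generic point.
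\end{con}

\section{Rational and elliptic curves}

In this section $X$ is a projective variety over $k$. We let $\Rat(X)\subset \Ell(X)$ be the Zariski closure of the union of the rational curves in $X$. We collect some standard facts about these two loci.

\begin{lemma}\label{lem:basechange}
We have $\Ell(X_L)=\Ell(X)_L$, and the curves $C_L$, with $C\subset X$ of geometric genus at most one, are dense in this set.
\end{lemma}
\begin{proof}
The $k$-points of the curves $C$ are dense in $\Ell(X)$, hence in $\Ell(X)_L$. It remains to show that $\Ell(X_L)\subset \Ell(X)_L$. If not, there is a non-constant morphism from a smooth projective curve of genus at most one to $X_L$ whose image is not contained in $\Ell(X)_L$. Spread it out over a $k$-variety and specialize at a general $k$-point. This gives a curve of geometric genus at most one in $X$ which is not contained in $\Ell(X)$, a contradiction.
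\end{proof}

The next lemma is the argument of \cite[Proposition~3.9]{JAut}.

\begin{lemma}\label{lem:necessary}
If a variety $V$ over $L$ is arithmetically hyperbolic modulo $\Delta$, then $\Delta$ contains every complete curve $C\subset V$ of geometric genus at most one.
\end{lemma}
\begin{proof}
Choose a finite surjective morphism $E\to C$ from an elliptic curve, and a point of infinite order in $E(L)$; see \cite[Lemma~3.5]{JAut}. Spread out $E$, this point and the morphism $E\to V$ over a $\ZZ$-finitely generated subring. The multiples of the point give infinitely many integral points of $V$ on $C$. Thus $C\cap\Delta$ is infinite.
\end{proof}

\begin{lemma}\label{lem:proper}
Let $B$ be a smooth projective variety and let $P:B\dashrightarrow X$ be a rational map. Let $U_P\subset B$ be the open set of points at which $P$ is defined and takes a value outside $\Rat(X)$. Then $P:U_P\to X\setminus \Rat(X)$ is proper.
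\end{lemma}
\begin{proof}
Let $\Gamma\subset B\times X$ be the closure of the graph of $P$. Since $B$ is smooth, each fibre of the proper birational morphism $\Gamma\to B$ is a point or is covered by rational curves \cite[Proposition~1.3]{KM}. Thus, if $(b,x)\in\Gamma$ and $x\notin\Rat(X)$, then the fibre over $b$ is a point. By Zariski's main theorem, $\Gamma\to B$ is an isomorphism over a neighbourhood of $b$. This identifies $U_P$ with $\Gamma\cap (B\times (X\setminus\Rat(X)))$, which is proper over $X\setminus \Rat(X)$.
\end{proof}

We also need bend-and-break in the following form; see \cite{MM} or \cite[Theorem~1.13]{KM}.

\begin{theorem}[Miyaoka--Mori]\label{thm:mm}
Let $Y$ be a smooth projective variety and let $C\subset Y$ be a curve with $K_Y\cdot C<0$. Then every point of $C$ lies on a rational curve in $Y$.
\end{theorem}

\section{Contracted divisors}

In this section we fix a projective variety $X$ and a morphism $t:B\to G$ of smooth projective varieties, all over $k$.

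\begin{definition}\label{def:contracted}
A prime divisor $W\subset B$ is \emph{contracted} for $(B,t)$ if there are a closed subvariety $Y\subset X$ not contained in $\Rat(X)$ and a rational map $P:B\dashrightarrow Y$ such that
\begin{enumerate}
\item the map $(P,t):B\dashrightarrow Y\times G$ is dominant,
\item the map $P|_W:W\dashrightarrow Y$ is dominant, and
\item the image of $W$ in $Y\times G$ has codimension at least two.
\end{enumerate}
\end{definition}

Both $Y$ and $P$ may depend on $W$, and their degrees are not assumed to be bounded. Put $b:=\dim B$. Given $W$, $Y$ and $P$, we write $r:=\dim (Y\times G)$, so that $2\leq r\leq b$. Fix a very ample divisor $H$ on $B$.

\begin{lemma}\label{lem:degree}
The degrees $W\cdot H^{b-1}$ of the contracted divisors $W$ are bounded.
\end{lemma}
\begin{proof}
Choose $c$ such that $\bigwedge^i T_B\otimes \OO_B(cH)$ is globally generated for $0\leq i\leq b$. Then each $\Omega^i_B$ embeds in a direct sum of copies of $\OO_B(cH)$.

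Let $W$, $Y$ and $P$ be as in Definition \ref{def:contracted}. Let $\widetilde Y\to Y$ be a projective resolution, and let $Y^\circ\subset Y\setminus \Rat(X)$ be a dense open set over which it is an isomorphism. The map $P$ lifts to a morphism $\widetilde P:B^\circ\to\widetilde Y$, where $B\setminus B^\circ$ has codimension at least two. Put $\phi:=(\widetilde P,t):B^\circ\to \widetilde Y\times G$.

As $\phi$ is dominant and the characteristic is zero, the pull-back map $\phi^*\omega_{\widetilde Y\times G}\to \Omega^r_{B^\circ}$ is non-zero. It vanishes along $W$. Indeed, otherwise $\phi$ would be smooth at the generic point of $W$, and the image of $W$ would have codimension at most one, contrary to (2) and (3). We obtain a non-zero homomorphism
\begin{equation}\label{eq:hom}
\phi^*\omega_{\widetilde Y\times G}\otimes\OO_{B^\circ}(W)\longrightarrow \OO_{B^\circ}(cH).
\end{equation}

Let $C$ be the intersection of $b-1$ general members of $|H|$. This is a smooth projective curve contained in $B^\circ$, the restriction of \eqref{eq:hom} to $C$ is non-zero, and $\widetilde P(C)$ meets $Y^\circ$. No rational curve in $\widetilde Y$ meets $Y^\circ$, as its image would be a rational curve not contained in $\Rat(X)$. Hence $\deg_C\widetilde P^*K_{\widetilde Y}\geq 0$: this is trivial if $\widetilde P|_C$ is constant, and follows from Theorem \ref{thm:mm} otherwise. Taking degrees in \eqref{eq:hom} gives
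\[
W\cdot H^{b-1}\leq cH^b-t^*K_G\cdot H^{b-1}.
\]
The right-hand side does not depend on $W$, $Y$ or $P$.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $W$ is contracted and $W'$ is a prime divisor numerically equivalent to $W$, then $W'=W$.
\end{lemma}
\begin{proof}
Suppose that $W'\neq W$. Let $Y$ and $P$ be as in Definition \ref{def:contracted}, and put $U:=U_P$. By (2), the set $U$ meets $W$. By Lemma \ref{lem:proper}, the morphism
\[
\psi:=(P,t):U\to (Y\setminus \Rat(X))\times G
\]
is proper. Put $a:=\dim\psi(W\cap U)$, so that $a\leq r-2\leq b-2$.

Embed $Y\times G$ in a projective space, and let $U'\subset U$ be the intersection of the pull-backs of $a$ general hyperplanes. By Bertini's theorem, $U'$ is smooth of pure dimension $b-a$. Each component of $U'$ meets the dense open set on which the fibres of $\psi$ have dimension $b-r$, so its image has dimension $r-a\geq 2$. Moreover, $W\cap U'$ is a non-empty finite union of general fibres of $\psi|_{W\cap U}$. It is therefore projective of pure dimension $b-a-1$.

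Let $\Sigma$ be the intersection of $U'$ with $b-a-2$ general members of $|H|$. Then $\Sigma$ is smooth of pure dimension two, and $\psi$ is generically finite on each of its components. The divisor $D:=W|_\Sigma$ is effective and non-zero, its support is projective, and $\psi(D)$ is finite. Since $\dim (W\cap W')\leq b-2$ and all the hyperplanes are general, $W\cap W'\cap \Sigma$ is finite. Hence
\[
D^2=W\cdot D=W'\cdot D\geq 0.
\]

Now choose a smooth projective compactification of $\Sigma$ on which $\psi$ extends to a morphism to $Y\times G$. The pull-back of $\OO(1)$ has positive self-intersection on each component, and has degree zero on each component of $D$. The Hodge index theorem gives $D^2<0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:finite}
Only finitely many prime divisors are contracted for $(B,t)$.
\end{proposition}
\begin{proof}
Effective divisors of bounded degree on $B$ are parametrized by a Chow scheme of finite type, and so lie in finitely many numerical classes. Now apply Lemmas \ref{lem:degree} and \ref{lem:rigid}.
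\end{proof}

\section{Maps avoiding moving subsets of codimension two}

In this section $X$ is a projective variety of dimension $n\geq 2$ over $k$. We first isolate the properties of linear sections which we use. Given $I\subset X\times G$, we write $I(x)$ for the fibre of $I$ over a geometric point $x$ of $X$, and $Z_t$ for its fibre over a geometric point $t$ of $G$.

\begin{definition}\label{def:family}
A \emph{family of punctures} on $X$ consists of a smooth projective variety $G$ over $k$ and a closed subscheme $I\subset X\times G$ such that
\begin{enumerate}
\item $I$ is locally defined by two equations,
\item $I\to X$ is smooth and surjective, with geometrically irreducible fibres of dimension $\dim G-2$, and
\item for every algebraically closed field $K\supset k$ and every $t\in G(K)$, the set $Z_t$ meets every closed subvariety of $X_K$ of dimension at least two.
\end{enumerate}
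\end{definition}

\begin{example}\label{ex:linear}
If $X\subset \PP^N_k$, take for $G$ the variety of pairs of hyperplanes $(H,H')$, and let $I$ be defined by the condition $x\in H\cap H'$.
\end{example}

\begin{example}\label{ex:points}
If $X$ is a smooth surface, take $G=X$ and let $I$ be the diagonal.
\end{example}

From now on we fix a family of punctures $(G,I)$ on $X$.

\begin{lemma}\label{lem:gamma}
Let $K\supset k$ be algebraically closed and let $M\subsetneq G_K$ be closed. Then
\[
\Gamma(M):=\{x\in X(K) \mid I(x)\subset M\}
\]
is a closed subset of dimension at most one.
\end{lemma}
\begin{proof}
The complement of $\Gamma(M)$ is the image of the open set $I_K\setminus (X_K\times M)$ under a smooth morphism, and so is open. If $t\in G(K)\setminus M$, then $Z_t$ is disjoint from $\Gamma(M)$. The bound on the dimension follows from Definition \ref{def:family}(3).
\end{proof}

The following is the geometric form of our main result.

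\begin{theorem}\label{thm:curve}
Let $S$ be a smooth quasi-projective variety over $k$ with function field $F$. Put $m:=2n+1$, and let $(t_1,\ldots,t_m):S\to G^m$ be a dominant morphism. Let $\mathcal P\subset X(F)$ be the set of morphisms $P:S\to X$ such that
\begin{enumerate}
\item $P(S)\not\subset\Rat(X)$, and
\item for every $j$, no irreducible component of $(P,t_j)^{-1}(I)$ has codimension two in $S$.
\end{enumerate}
Then the Zariski closure of $\mathcal P$ in $X_{\Fbar}$ has dimension at most one.
\end{theorem}
\begin{proof}
By resolution of singularities, there is a smooth projective compactification $\Sbar$ of $S$ such that the $t_j$ extend to morphisms $\Sbar\to G$, and $\Sbar\setminus S$ is a union of smooth prime divisors $B_1,\ldots,B_l$. Put $B_0:=\Sbar$. Let $\mathcal E$ be the set of subvarieties of $\Sbar$ consisting of $B_1,\ldots,B_l$ and of all the divisors which are contracted for one of the pairs $(B_i,t_j|_{B_i})$, where $0\leq i\leq l$ and $1\leq j\leq m$. By Proposition \ref{prop:finite}, the set $\mathcal E$ is finite.

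\smallskip
\emph{Step 1: types.} We regard each $P\in\mathcal P$ as a rational map on $\Sbar$, and let $Y_P\subset X$ be the closure of its image. The \emph{type} of $P$ is the set of pairs $(E,j)\in\mathcal E\times\{1,\ldots,m\}$ with the following properties: $P$ is defined at the generic point of $E$, the map $P|_E:E\dashrightarrow Y_P$ is dominant, and the map $(P,t_j)|_E:E\dashrightarrow Y_P\times G$ is not dominant.

There are finitely many types. It therefore suffices to fix $Q\in\mathcal P$ and to consider the elements of $\mathcal P$ with the same type as $Q$. For $(E,j)$ in this type, let $\mathcal M_{E,j}\subsetneq Y_Q\times G$ be the closure of the image of $(Q,t_j)|_E$. Let $M_{E,j}\subset G_{\Fbar}$ be its fibre over the point $Q\in Y_Q(\Fbar)$. Since $Q$ lies over the generic point of $Y_Q$, we have $M_{E,j}\neq G_{\Fbar}$.

Let $P\in \mathcal P$ have the same type as $Q$. By Lemma \ref{lem:gamma}, the theorem will follow once we show that
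\begin{equation}\label{eq:goal}
P\in \Gamma(M_{E,j})\quad\text{for some $(E,j)$ in the type of $Q$.}
\end{equation}

\smallskip
\emph{Step 2: an independent puncture.} Let $T\subset Y_P\times Y_Q$ be the closure of the image of $(P,Q)$. We claim that $(P,Q,t_j):S\to T\times G$ is dominant for some $j$. If not, each $t_j$ generates a field of transcendence degree at most $\dim G-1$ over $k(T)$. Then
\[
m\dim G\leq \dim T+m(\dim G-1),
\]
so that $m\leq\dim T\leq 2n$, a contradiction. We fix such an index $j$.

\smallskip
\emph{Step 3: the locus where $P$ meets this puncture.} With the notation of Lemma \ref{lem:proper}, put $U:=U_P\cap U_Q\subset \Sbar$ and $T^\circ:=T\cap (X\setminus\Rat(X))^2$. These sets are non-empty by (1). The diagonal embeds $U$ as a closed subscheme of $U_P\times U_Q$, so Lemma \ref{lem:proper} shows that $U\to T^\circ$ is proper. Hence
\[
\Psi:=(P,Q,t_j):U\to T^\circ\times G
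\]
is proper. By Step 2 it is surjective. The closed subscheme
\[
J:=\{(x,y,t)\in T^\circ\times G\mid (x,t)\in I\}
\]
is irreducible of codimension two, and is locally defined by two equations. Choose an irreducible component of $\Psi^{-1}(J)$ which maps onto $J$, and let $W$ be its closure in $\Sbar$. As $\Psi$ is surjective, $W\neq\Sbar$. By Krull's theorem, $W$ has codimension one or two in $\Sbar$. Moreover, $W$ dominates $Y_P$, and its image in $Y_P\times G$ has codimension two.

\smallskip
\emph{Step 4: there is a pair $(E,j)$ in the type of $P$ with $W\subset E$.} Suppose first that $W$ is a divisor in $\Sbar$. The map $(P,t_j):\Sbar\dashrightarrow Y_P\times G$ is dominant by Step 2. Thus $W$ is contracted for $(B_0,t_j)$, and we take $E=W$.

Suppose next that $W$ has codimension two. If $W$ met $S$, then $W\cap S$ would be an irreducible component of $(P,t_j)^{-1}(I)$, contrary to (2). Hence $W$ is a prime divisor in some $B_i$ with $i\geq 1$. Since $B_i$ contains $W$, it meets $U$ and dominates $Y_P$. If $(P,t_j)|_{B_i}:B_i\dashrightarrow Y_P\times G$ is not dominant, we take $E=B_i$. If it is dominant, then $W$ is contracted for $(B_i,t_j|_{B_i})$, and we take $E=W$.

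\smallskip
\emph{Step 5: conclusion.} The pair $(E,j)$ of Step 4 also belongs to the type of $Q$. The morphism $(Q,t_j)$ maps $E\cap U$, and hence $W\cap U$, into $\mathcal M_{E,j}$. As $\Psi(W\cap U)=J$, the projection $(x,y,t)\mapsto (y,t)$ maps $J$ into $\mathcal M_{E,j}$. The fibre of $J$ over $(P,Q)\in T^\circ(\Fbar)$ is $I(P)$. Therefore $I(P)\subset M_{E,j}$, which is \eqref{eq:goal}.
\end{proof}

\section{Finiteness of integral points}

We keep the variety $X$ and the family of punctures $(G,I)$ of the previous section. We use Faltings's theorem in the form proved in \cite{FaltingsCompl}: a geometrically integral curve of geometric genus at least two over a finitely generated field of characteristic zero has finitely many rational points. The next statement treats complements and blow-ups simultaneously.

\begin{theorem}\label{thm:general}
Let $(t_1,\ldots,t_{2n+1})\in G^{2n+1}(L)$ be generic over $k$. Let $\pi:V\to X_L$ be a morphism of varieties such that each of the (possibly empty) subschemes $\pi^{-1}(Z_{t_j})$ is locally defined by one equation. Then, for every $\ZZ$-finitely generated subring $R\subset L$ and every model $\mathcal V$ of $V$ over $R$, the set $\pi(\mathcal V(R))\setminus \Ell(X_L)$ is finite.
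\end{theorem}
\begin{proof}
The field $L$ is the filtered union of its smooth finitely generated $k$-subalgebras containing $R$. By spreading out, there is such a subalgebra whose spectrum $S$ has the following properties. The points $t_j$ come from morphisms $t_j:S\to G$. The morphism $\pi$ comes from an $S$-morphism $\Pi:\mathcal V\times_R S\to X\times_k S$. Finally, the inverse image of $I$ under each $(\mathrm{id}\times t_j)\circ\Pi$ is locally defined by one equation. The morphism $S\to G^{2n+1}$ is dominant because the tuple $(t_j)$ is generic over $k$.

Let $v\in\mathcal V(R)$. Then $v$ gives a section of $\mathcal V\times_RS\to S$. Thus $\pi(v)$ comes from a morphism $P:S\to X$ such that each $(P,t_j)^{-1}(I)$ is locally defined by one equation. In particular, its components have codimension at most one. If $\pi(v)\notin\Ell(X_L)$, then $P(S)\not\subset \Rat(X)$ by Lemma \ref{lem:basechange}, so that $P$ belongs to the set $\mathcal P$ of Theorem \ref{thm:curve}. It follows that $\pi(\mathcal V(R))\setminus\Ell(X_L)$ lies in a closed subset of $X_L$ of dimension at most one.

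Suppose that this set is infinite. Then infinitely many of its points lie on a curve $C\subset X_L$, and $C\not\subset \Ell(X_L)$. Hence $C$ has geometric genus at least two. Choose a finitely generated subfield $K\subset L$ containing $R$ over which $X_L$, $C$ and $\pi$ are defined. The points of $\pi(\mathcal V(R))$ are $K$-rational, so $C(K)$ is infinite. This contradicts Faltings's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:general} to the family of Example \ref{ex:linear} and the inclusion of $V=X_L\setminus Z$ in $X_L$. This shows that $V$ is arithmetically hyperbolic modulo $\Ell(X_L)\setminus Z$.

Conversely, suppose that $V$ is arithmetically hyperbolic modulo $\Delta$. Let $C\subset X$ be a curve over $k$ of geometric genus at most one. The set of $t\in G$ such that $Z_t$ meets $C$ is closed, is defined over $k$, and has dimension at most $\dim G-1$. Thus $C_L$ is disjoint from $Z$, and $C_L\subset\Delta$ by Lemma \ref{lem:necessary}. By Lemma \ref{lem:basechange}, we conclude that $\Delta$ contains $\Ell(X_L)\setminus Z$. We also see that the latter set is empty only if $\Ell(X)$ is empty, which gives the last assertion.
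\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
On $X'$ the product of the ideals of the $\pi^{-1}(Z_j)$ is invertible, so each of these ideals is invertible. Moreover, $\pi$ is an isomorphism over $X_L\setminus Z$. The first assertion therefore follows from Theorem \ref{thm:general}.

Suppose that $X$ is smooth, and let $\ell_j$ and $\ell_j'$ be linear forms defining $H_j$ and $H_j'$. Then $X'$ is the closure in $X_L\times(\PP^1)^{2n+1}$ of the graph of the rational map with components $(\ell_j:\ell_j')$. It is contained in the subscheme defined by the equations $u_j\ell_j'=u_j'\ell_j$, where $(u_j:u_j')$ are coordinates on the $j$-th factor. As the forms vary, each equation runs through a base-point-free linear system. By Bertini's theorem, this subscheme is smooth of pure dimension $n$ for all tuples of forms in a dense open set defined over $k$. We may take this open set to be stable under rescaling each form, so it contains our tuple. Thus $X'$ is a connected component of a smooth scheme.
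\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bir}]
The condition $\Ell(X)\neq X$ is a birational invariant of projective varieties. It is necessary by Lemma \ref{lem:necessary}. To see that it is sufficient, replace $X$ by a projective resolution and descend it to a countable algebraically closed subfield $k\subset \CC$. Generic tuples of hyperplanes then exist over $\CC$, and Theorem \ref{thm:blowup} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:counter}]
A curve of geometric genus at most one in an abelian variety $A$ is a translate of a one-dimensional abelian subvariety. Thus $\Ell(A)$ is empty if $A$ is simple of dimension at least two, and Corollary \ref{cor:bir} gives the required model. This model has Kodaira dimension zero. It is not pseudo-Mordellic, because $A$ has a dense set of points over a finitely generated field \cite[Corollary~3.7]{JAut}. Finally, $A$ itself has a dense set of integral points \cite[Corollary~3.8]{JAut}, and so is not pseudo-arithmetically hyperbolic.
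\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pers}]
By Lemma \ref{lem:necessary}, applied over $k$, the set $\Ell(X)$ is empty. The tuple of hyperplanes remains generic over $k$ when $L$ is enlarged. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:five}
Let $X$ be a smooth projective complex surface. Theorem \ref{thm:general}, applied to Example \ref{ex:points}, shows that the complement of five very general points is arithmetically hyperbolic modulo its intersection with $\Ell(X)$. Likewise, if $X$ has finitely many curves of geometric genus at most one, then its blow-up at five very general points is pseudo-arithmetically hyperbolic.
\end{remark}

\begin{remark}
The codimension in Theorem \ref{thm:main} cannot be increased. Indeed, let $X$ be a power of a simple abelian surface $A$ over $k$. Then $\Ell(X)$ is empty, but any finite union of generic linear sections of codimension three is disjoint from a copy of $A_L$.
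\end{remark}

\begin{remark}
Transcendental parameters are necessary in Corollary \ref{cor:counter}. On a projective model over a ring of $S$-integers of a number field, every rational point is integral. Hence no projective variety over $\Qbar$ which is birational to a non-zero abelian variety is pseudo-arithmetically hyperbolic.
\end{remark}

\section{Abelian varieties with one puncture}

In this section we prove Theorem \ref{thm:one} by means of the Betti map. The generic submersivity of the Betti map of a section is studied by Andr\'e--Corvaja--Zannier \cite{ACZ}. We need it for real linear combinations of sections, and give a direct proof in our setting. The passage to a limit in the real Mordell--Weil group is as in the work of Xie--Yuan \cite{XY}.

Let $\mathcal A\to S$ be a principally polarized abelian scheme of relative dimension $g$ over a smooth complex variety, and suppose that the moduli map is dominant. The geometric generic fibre is then simple and not isotrivial. By the Lang--N\'eron theorem \cite{Conrad}, the group $\mathcal A(S)$ is finitely generated. Choose sections $P_1,\ldots,P_r$ forming a basis modulo torsion.

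Over the universal cover $\widetilde S$ of $S(\CC)$, the fibres of $\mathcal A$ are the tori $\CC^g/(\ZZ^g+\tau\ZZ^g)$, where $\tau$ is a holomorphic map from $\widetilde S$ to the Siegel upper half-space. A section $P$ lifts to a holomorphic map $z_P:\widetilde S\to\CC^g$. Writing $z_P=u+\tau v$ with $u$ and $v$ real defines the real-analytic \emph{Betti map} $\beta_P=(u,v):\widetilde S\to\RR^{2g}$. For $\xi\in\RR^r$, put $z_\xi:=\sum\xi_iz_{P_i}$ and $\beta_\xi:=\sum\xi_i\beta_{P_i}$. For any of these maps $z$ and the corresponding $\beta=(u,v)$, we have
\begin{equation}\label{eq:betti}
dz-(d\tau)v=du+\tau\,dv.
\end{equation}
Thus $\beta$ is a submersion at a point if and only if the $\CC$-linear map $dz-(d\tau)v$ is surjective there.

\begin{lemma}\label{lem:betti}
If $\xi\neq 0$, then $\beta_\xi$ is a submersion at some point of $\widetilde S$.
\end{lemma}
\begin{proof}
Suppose not, and write $\beta_\xi=(u,v)$. We first show that $\beta_\xi$ is constant. Let $\Omega\subset\widetilde S$ be the non-empty open set on which $\tau$ is a submersion. Consider the complex-analytic set
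\[
\Sigma:=\{(s,w)\in\Omega\times\CC^g\mid d_sz_\xi-(d_s\tau)w\text{ is not surjective}\}.
\]
Fix $s\in \Omega$. If $(s,w)\in\Sigma$, then there is a row vector $\lambda$ of norm one with $\lambda\, d_sz_\xi=\lambda(d_s\tau)w$. For non-zero $\lambda$ and $w$, the functional $\sigma\mapsto\lambda\sigma w$ on symmetric matrices is non-zero. Since $d_s\tau$ is surjective, compactness gives a constant $c>0$ with $\|\lambda(d_s\tau)w\|\geq c\|\lambda\|\|w\|$ for all $\lambda$ and $w$. Hence the fibre of $\Sigma$ over $s$ is a bounded algebraic subset of $\CC^g$, and is therefore finite. It follows that $\dim\Sigma\leq\dim S$.

By assumption, $\Sigma$ contains the graph of $v|_\Omega$, which is a manifold of real dimension $2\dim S$. A non-empty open part of this graph is thus open in the smooth locus of $\Sigma$. So $v$ is holomorphic on a non-empty open set, and the same is true of $u=z_\xi-\tau v$. As $u$ and $v$ are real-valued and real-analytic, they are constant on $\widetilde S$. Let $y\in\RR^{2g}$ be the value of $\beta_\xi$.

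Let $\rho:\pi_1(S(\CC))\to \mathrm{GL}_{2g}(\ZZ)$ be the monodromy representation. There are vectors $c_i(\gamma)\in\ZZ^{2g}$ such that $\beta_{P_i}(\gamma s)=\rho(\gamma)\beta_{P_i}(s)+c_i(\gamma)$. Therefore
\[
\sum_i\xi_ic_i(\gamma)=y-\rho(\gamma)y\qquad\text{for all }\gamma.
\]
This is a homogeneous linear system in $(\xi,y)$ with integer coefficients, so it has an integer solution $(\xi',y')$ with $\xi'\neq 0$. The map $\beta_{\xi'}-y'$ is $\rho$-equivariant. Put $P:=\sum\xi_i'P_i$. For every $q\geq 1$, the map $(\beta_{\xi'}-y')/q$ defines a continuous section of the finite \'etale cover $[q]^{-1}(P(S))\to S$, and such a section is algebraic. Thus the non-torsion element $P$ is divisible by every positive integer in the finitely generated group $\mathcal A(S)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:transversal}
All but finitely many elements of $\mathcal A(S)$ meet the zero section transversally at some point.
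\end{proposition}
\begin{proof}
Otherwise there is a sequence of distinct exceptions $Q_\nu=Q+\sum_i\xi_{\nu,i}P_i$, with $Q$ a fixed torsion section and $\xi_\nu\in\ZZ^r$. Then $\|\xi_\nu\|\to\infty$, and we may assume that $\xi_\nu/\|\xi_\nu\|$ converges to a unit vector $\xi$. We take $\beta_Q+\beta_{\xi_\nu}$ as the Betti map of $Q_\nu$. The maps $\beta_{Q_\nu}/\|\xi_\nu\|$ converge to $\beta_\xi$ in the $C^1$-topology on compact sets.

By Lemma \ref{lem:betti} and the inverse function theorem, there are an open set $O\subset\widetilde S$ and a ball $D\subset\RR^{2g}$ such that, for all large $\nu$, the map $\beta_{Q_\nu}/\|\xi_\nu\|$ is a submersion on $O$ and the image of $O$ contains $D$. For large $\nu$, the ball $\|\xi_\nu\|D$ contains a point $(u_0,v_0)\in\ZZ^{2g}$. Choose $s\in O$ with $\beta_{Q_\nu}(s)=(u_0,v_0)$. Near $s$, the zero scheme of $Q_\nu$ is defined by $z_{Q_\nu}-u_0-\tau v_0$. This map vanishes at $s$, and has surjective differential there by \eqref{eq:betti}. Hence $Q_\nu$ is not an exception.
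\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $\pi:V\to A$ be either the inclusion of $A\setminus\{0\}$ or the blow-up at $0$. Let $\mathcal V$ be a model of $V$ over a $\ZZ$-finitely generated subring $R\subset\CC$. It suffices to show that $\pi(\mathcal V(R))$ is finite.

As in the proof of Theorem \ref{thm:general}, choose a smooth finitely generated $\Qbar$-subalgebra of $\CC$ containing $R$, with spectrum $S_0$, such that the following holds. The variety $A$ extends to a principally polarized abelian scheme $\mathcal A_0\to S_0$, and $\pi$ extends to a morphism $\mathcal V\times_RS_0\to\mathcal A_0$ under which the inverse image of the zero section is locally defined by one equation. Let $\mathcal A\to S$ be the base change of $\mathcal A_0\to S_0$ from $\Qbar$ to $\CC$. Its moduli map is dominant, since the moduli point of $A$ is generic over $\Qbar$.

Distinct points of $\pi(\mathcal V(R))$ give distinct sections of $\mathcal A\to S$, and the zero scheme of each of these sections is locally defined by one equation. At a transversal zero, this scheme would have codimension $g\geq 2$, which is impossible. By Proposition \ref{prop:transversal}, there are only finitely many such sections.
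\end{proof}

\begin{remark}
Every dominant endomorphism of an arithmetically hyperbolic variety has finite order \cite[Theorem~1.3]{JAut}, and a pseudo-Mordellic projective variety has finitely many birational self-maps \cite{JX}. Theorem \ref{thm:one} shows that the first result does not extend to rational maps, and that the second does not extend to pseudo-arithmetically hyperbolic varieties. Indeed, the translations of $A$ act birationally on both varieties in the theorem.
\end{remark}

\end{document}
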